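\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\bf C}}
\newcommand{\B}{{\bf B}}
\newcommand{\Sn}{{\bf S}^n}
\newcommand{\Bc}{\overline{\bf B}{}^n}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\par}

\title[Carleson measures for $H_s^p(w)$ in the full range]{Carleson measures for weighted Hardy-Sobolev spaces in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Carleson measures for the Hardy-Sobolev space $H_s^p(w)$ on the unit ball of $\C^n$, for every $1<p<\infty$, every $0<s<n$ and every $A_p$ weight $w$. A single testing condition is necessary and sufficient when $p\le 2$. When $p>2$, a packing condition has to be added to it.
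\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine the positive measures $\mu$ for which the weighted Hardy-Sobolev space $H_s^p(w)$, $1<p<\infty$, imbeds in $L^p(\mu)$. No relation between the smoothness, the dimension and the doubling order of the weight is assumed.

Let $\B^n$ be the unit ball of $\C^n$, $\Sn$ its boundary, $\sigma$ the normalized surface measure and $z\ov\zeta$ the Hermitian product. For $\zeta\in\Sn$ and $r>0$ put
$$\wh B(\zeta,r)=\{z\in\Bc;\ |1-z\ov\zeta|<r\},\qquad B(\zeta,r)=\wh B(\zeta,r)\cap\Sn .$$
Given $1<p<\infty$ and a weight $w$ on $\Sn$, we write $w'=w^{1-p'}$, $W(E)=\int_Ew\,d\sigma$ and $W'(E)=\int_Ew'd\sigma$. The weight belongs to $A_p$ if $W(B)^{1/p}W'(B)^{1/p'}\le C\sigma(B)$ for all balls $B=B(\zeta,r)$. For $f$ holomorphic in $\B^n$, with $f_r(z)=f(rz)$ and $R$ the radial derivative, the norms we consider are
$$\|f\|_{H^p(w)}=\sup_{0<r<1}\|f_r\|_{L^p(w)},\qquad \|f\|_{H^p_s(w)}=\|(I+R)^sf\|_{H^p(w)}.$$
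A finite positive Borel measure $\mu$ on $\Bc$ is a {\it Carleson measure} for $H_s^p(w)$ if
\begin{equation}\label{carleson}
\|f\|_{L^p(\mu)}\le C\|f\|_{H_s^p(w)}
\end{equation}
for all $f$ holomorphic in a neighbourhood of $\Bc$. If $\mu$ is carried by $\B^n$, Fatou's lemma extends \eqref{carleson} to the whole space. Only $0<s<n$ is of interest, since for $s\ge n$ the functions of the space are bounded (see \cite{CO2}). Two operators are attached to the problem:
$$C_s(\nu)(z)=\int_{\Bc}\frac{d\nu(y)}{(1-z\ov y)^{n-s}},\qquad K_s(f)(z)=\int_{\Sn}\frac{f(\zeta)\,d\sigma(\zeta)}{|1-z\ov\zeta|^{n-s}}.$$
For a function $f$ on $\Sn$ we write $C_s(f)$ for $C_s(f\sigma)$.

If $K_s$ is bounded from $L^p(w)$ to $L^p(\mu)$, then $\mu$ is a Carleson measure. For $w\equiv1$ and $n-sp<1$ the converse holds, by the work of Ahern and Cohn \cite{AC} and of Cohn and Verbitsky \cite{CV1}, \cite{CV2}. Cascante and Ortega \cite[Theorem C]{CO2} proved the converse for the $A_p$ weights which satisfy $W(2^kB)\le C2^{k\tau}W(B)$ for some $\tau<1+sp$. Beyond these ranges the converse is false in general (\cite{AC}, \cite{CO1}, \cite{CO2}), so a characterization has to take account of the cancellation in the kernel of $C_s$.

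Two cases of this kind have been settled. The first is $p=2$, $w\equiv 1$, where Hilbert space methods turn \eqref{carleson} into the boundedness of a singular integral on $L^2(\mu)$. Part of the range of $s$ was treated by Arcozzi, Rochberg and Sawyer \cite{ARS} and by Tchoundja \cite{Tc}, and Volberg and Wick \cite{VW} obtained a $T(1)$ characterization which covers the rest. The second is the Dirichlet-type space ${\mathcal D}^p_{p-1}$ of the disc, which is the restriction of $H^p_{1/p}(\B^2)$ to a complex line. For $p>2$ its Carleson measures were recently described by Hu and Zhou \cite{HZ}, by means of a packing energy and a Haar energy. To our knowledge, the problem for $p\ne2$ and $n-sp\ge1$ has remained open even without weights, and the problem for general $A_p$ weights has remained open even for $p=2$.

To state the result we fix a system of dyadic cubes $\D=\bigcup_{j\ge0}\D_j$ on $\Sn$ (see \cite{Ch}, \cite{HK}). Thus the $\D_j$ are finite Borel partitions of $\Sn$, each refining the previous one, $\D_0=\{\Sn\}$, and there are $0<\delta<1$ and points $\zeta_Q$ such that
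$$B(\zeta_Q,c\ell_Q)\subset Q\subset B(\zeta_Q,C\ell_Q),\qquad \ell_Q=\delta^j,\quad Q\in\D_j .$$
Cubes of different generations are regarded as different, and $Q\subset P$ means that $Q$ is $P$ or one of its descendants. With $z^\circ=z/|z|$ (any fixed point of $\Sn$ if $z=0$), we put
$$\wh Q=\{z\in\Bc;\ z^\circ\in Q,\ 1-|z|\le\ell_Q\},\qquad \omega_Q=\frac{W(Q)}{\ell_Q^{sp}} .$$

\begin{theoremA}
Let $1<p<\infty$, $0<s<n$, $w\in A_p$, and let $\mu$ be a finite positive Borel measure on $\Bc$.

(a) If $p\le2$, then $\mu$ is a Carleson measure for $H_s^p(w)$ if and only if there is $C_1$ such that, for all $\wh B=\wh B(\zeta,r)$,
\begin{equation}\label{T}\tag{T}
\|C_s(\chi_{\wh B}\,\mu)\|_{H^{p'}(w')}^{p'}\le C_1\,\mu(\wh B).
\end{equation}

(b) If $p>2$, then $\mu$ is a Carleson measure for $H_s^p(w)$ if and only if \eqref{T} holds and there is $C_2$ such that, for all $P\in\D$,
\begin{equation}\label{P}\tag{P}
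\sum_{Q\subset P}\left(\frac{\mu(\wh Q)}{\omega_Q}\right)^{\frac2{p-2}}\mu(\wh Q)\le C_2\,\mu(\wh P).
\end{equation}

If $C_1$ and $C_2$ are the best constants, the norm of the imbedding is equivalent to $C_1^{1/p'}$ in case (a), and to $C_1^{1/p'}+C_2^{(p-2)/(2p)}$ in case (b).
\end{theoremA}

Condition \eqref{T} is the holomorphic counterpart of the testing condition of Kerman and Sawyer \cite{KS}. Condition \eqref{P} involves no cancellation. When $2s<n$ and $w\in A_{p/2}$, it says exactly that $K_{2s}$ is bounded from $L^{p/2}(w)$ to $L^{p/2}(\mu)$. For ${\mathcal D}^p_{p-1}$ it reduces to the finiteness of the packing energy of \cite{HZ}.

Section 2 contains a discrete form of the norm in \eqref{T} and our main tool, Theorem \ref{square}. This is a square function inequality in $L^p(\mu)$ for sums of smooth functions with mean zero, and it holds for every measure $\mu$. It takes the place of the martingale differences and random dyadic grids of non-homogeneous $T(1)$ theorems such as \cite{VW}. We prove it with a special function, in the spirit of Burkholder's method for martingales \cite{Bu}.

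Theorem A is proved in Section 3. As is usual for $T(1)$ theorems, we split the operator into a part with mean zero and a paraproduct. A related splitting is used in the disc in \cite{HZ}, where the packing energy controls a martingale. The paraproduct is estimated with the parallel stopping cubes of Lacey, Sawyer, Shen and Uriarte-Tuero, in the form given in \cite{Hy}. We then deduce characterizations for rotation invariant measures and for the Besov-Sobolev spaces of the ball. We close with examples which show that neither condition in (b) can be omitted.

As for notation, $A\preceq B$ means $A\le CB$, and $A\simeq B$ means $A\preceq B\preceq A$. The constant may depend on $n$, $p$, $s$, $w$, $\D$, on fixed exponents and on the constants in the hypotheses, but not otherwise on $\mu$.

\section{Discrete norms and a square function inequality}

From now on $1<p<\infty$, $0<s<n$, $w\in A_p$, and $\mu$ is a finite positive Borel measure on $\Bc$. We start with the known facts that will be used. By \cite[Section 5.1]{Ru}, $\sigma(Q)\simeq\ell_Q^n$ and
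\begin{equation}\label{triangle}
|1-z\ov a|\le2\big(|1-z\ov b|+|1-b\ov a|\big),\qquad z,a,b\in\Bc .
\end{equation}
The $A_p$ condition gives $w'\in A_{p'}$, $W(Q)^{1/p}W'(Q)^{1/p'}\simeq\ell_Q^n$, and $W(B(\zeta,tr))\preceq t^{np}W(B(\zeta,r))$ for $t\ge1$. In particular
\begin{equation}\label{doubling}
\omega_P\preceq(\ell_P/\ell_Q)^{np}\omega_Q,\qquad Q\subset P.
\end{equation}
The nonisotropic Hardy-Littlewood maximal operator $\Mx$ is bounded on $L^p(w)$. It is also bounded on $L^p(w;\ell^2)$: this is the weighted Fefferman-Stein inequality of \cite{AJ}, which on $\Sn$ follows from the scalar case by extrapolation.

We take two results from \cite{CO2}, numbered as in the arXiv version. Let $\Gamma_\alpha(\zeta)=\{a\in\B^n;\,|1-a\ov\zeta|<\alpha(1-|a|)\}$, and let $dv$ be the volume measure. By \cite[Theorems 2.8 and 2.11]{CO2}, for $\alpha>1$, integers $k\ge1$ and $F$ holomorphic in $\B^n$,
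\begin{equation}\label{area}
\|F\|_{H^p(w)}\simeq\Big\|\Big(\int_{\Gamma_\alpha(\cdot)}|(I+R)^kF(a)|^2(1-|a|)^{2k-n-1}dv(a)\Big)^{1/2}\Big\|_{L^p(w)} .
\end{equation}
By \cite[Theorem 2.13]{CO2},
\begin{equation}\label{onto}
C_s:L^p(w)\longrightarrow H^p_s(w)\quad\text{is bounded and onto.}
\end{equation}
The maximal inequalities and \eqref{area} apply equally to the pair $p'$, $w'$.

The sets $\Delta_Q=\{a\in\wh Q;\ 1-|a|>\delta\ell_Q\}$ form a partition of $\B^n$. A {\it selection} is a choice of one point $a_Q\in\Delta_Q$ for each $Q\in\D$. Given a selection, we put
$$\varphi_Q(z)=\frac{1-|a_Q|}{1-z\ov{a_Q}},\qquad \kappa_Q=|\varphi_Q|,\qquad \mu_\gamma(Q)=\int\kappa_Q^\gamma\,d\mu .$$
All our estimates are uniform in the selection. We have $\kappa_Q\le1$ and, by \eqref{triangle},
\begin{equation}\label{size}
\kappa_Q(z)\simeq\frac{\ell_Q}{\ell_Q+|1-z\ov\zeta|},\qquad \zeta\in Q,\ z\in\Bc .
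\end{equation}

Two cubes $Q$, $Q'$ of the same generation are {\it neighbours}, written $Q\sim Q'$, if $\inf\{|1-\zeta\ov\eta|;\ \zeta\in Q,\eta\in Q'\}\le\ell_Q$. A cube has a bounded number of neighbours, itself included, and the parents of neighbours are neighbours. If $Q\sim Q'$, then $\kappa_Q\simeq\kappa_{Q'}$ and $\omega_Q\simeq\omega_{Q'}$. We write $Q^*=\bigcup_{Q'\sim Q}\wh{Q'}$.

\begin{lemma}\label{tails}
Let $\gamma>n$ and $\varepsilon>0$.

(i) If $Q\subset P$ and $z\notin P^*$, then $\kappa_Q(z)\simeq(\ell_Q/\ell_P)\kappa_P(z)$.

(ii) $\kappa_Q^\gamma\simeq\sum_{P\supset Q}(\ell_Q/\ell_P)^\gamma\chi_{P^*}$.

(iii) $\sum_{Q\in\D_j,\,Q\subset P}\kappa_Q^\gamma\preceq\kappa_P^\gamma$ for every $j$. Hence $\sum_{Q\subset P}\ell_Q^\varepsilon\kappa_Q^\gamma\preceq\ell_P^\varepsilon\kappa_P^\gamma$.
\end{lemma}

\pf{Lemma \ref{tails}}
Let $\zeta\in P$. If $z\in P^*$, then $|1-z\ov\zeta|\preceq\ell_P$. If $z\notin P^*$, then $1-|z|>\ell_P$ or $|1-z^\circ\ov\zeta|>\ell_P$. Since $|1-z^\circ\ov\zeta|\le2|1-z\ov\zeta|$, in both cases $|1-z\ov\zeta|\ge\ell_P/2$. Together with \eqref{size} this gives (i).

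The sets $P^*$ increase with $P$, and the largest is $\Bc$. By the above, the smallest $P\supset Q$ with $z\in P^*$ satisfies $\ell_P\simeq\ell_Q+|1-z\ov{\zeta_Q}|$. Summing a geometric series we get (ii).

For $z\notin P^*$, (iii) follows from (i), because the sum has at most $C(\ell_P/\delta^j)^n$ terms. For $z\in P^*$ we have $\kappa_P(z)\simeq1$, while by \eqref{size} the sum is at most a constant times
$$\delta^{-jn}\int_{\Sn}\big(1+\delta^{-j}|1-z^\circ\ov\zeta|\big)^{-\gamma}d\sigma(\zeta)\preceq1.\qed$$

The next lemma measures the smoothness of $\varphi_P$ at finer scales. It will be important that the negative power of $\kappa_Q$ in it does not depend on $\gamma$.

\begin{lemma}\label{smooth}
Let $1\le L\le\gamma$, let $P,Q$ be any cubes with $\ell_Q\le\ell_P$, and let $z\in\Bc$. Then
\begin{equation}\label{harnack}
\kappa_Q(z)\kappa_P(z)\preceq\kappa_P(a_Q)\preceq\kappa_P(z)/\kappa_Q(z),
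\end{equation}
and each of the functions $h=\varphi_P^\gamma$ and $h=\kappa_P^\gamma$ satisfies
\begin{equation}\label{holder}
|h(z)-h(a_Q)|\preceq(\ell_Q/\ell_P)^{1/2}\kappa_P(z)^L\kappa_Q(z)^{-L}.
\end{equation}
\end{lemma}

\pf{Lemma \ref{smooth}}
Write $a=a_P$, $b=a_Q$ and $\kappa=\kappa_Q(z)$. We have $|1-z\ov b|\simeq\ell_Q/\kappa$, while $|1-z\ov a|$ and $|1-b\ov a|$ are at least $\delta\ell_P$. So \eqref{harnack} follows from \eqref{triangle}, and
$$x:=\frac{|1-z\ov b|}{|1-b\ov a|}\preceq\frac{\ell_Q}{\ell_P\kappa}.$$
Since $|z-b|^2\le2|1-z\ov b|$, $|a-b|^2\le 2|1-b\ov a|$ and $1-|b|^2\le2|1-z\ov b|$,
$$|(z-b)\ov a|\le|z-b|\,|a-b|+|(z-b)\ov b|\le(2x^{1/2}+3x)|1-b\ov a| .$$
Therefore
$$|\varphi_P(z)-\varphi_P(b)|=\kappa_P(z)\frac{|(z-b)\ov a|}{|1-b\ov a|}\preceq(\ell_Q/\ell_P)^{1/2}\frac{\kappa_P(z)}{\kappa}.$$
The values of $\varphi_P$ lie in the right half of the closed unit disc. Thus for both choices of $h$,
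$$|h(z)-h(b)|\le\gamma\max\{\kappa_P(z),\kappa_P(b)\}^{L-1}|\varphi_P(z)-\varphi_P(b)|,$$
and \eqref{holder} follows from \eqref{harnack}.\qed

\medskip
We come to the square function inequality. No growth or doubling condition is imposed on $\mu$.

\begin{theorem}\label{square}
Let $L>n$, let $m\ge p+2$ be an even integer, and let $M=(2m+1)L$. For each $P\in\D$ let $h_P$ be a continuous function on $\Bc$ such that
$$\int h_P\,d\mu=0,\qquad |h_P|\preceq\kappa_P^M,$$
and such that $h=h_P$ satisfies \eqref{holder} whenever $\ell_Q\le\ell_P$. Then, for every finitely supported family of complex numbers $(b_Q)$,
$$\int\Big|\sum_Qb_Qh_Q\Big|^pd\mu\preceq\int\Big(\sum_Q|b_Q|^2\kappa_Q^L\Big)^{p/2}d\mu .$$
\end{theorem}

\pf{Theorem \ref{square}}
Absorbing the arguments of the $b_Q$ in the $h_Q$, taking real and imaginary parts and normalizing, we may assume that $b_Q\ge0$, that $h_Q$ is real and that $|h_Q|\le\kappa_Q^M$. Let $b_Q=0$ after generation $J$, and fix $\varepsilon>0$. For $0\le j\le J$ define
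$$u_j=\sum_{Q\in\D_j}b_Qh_Q,\qquad A_j=\sum_{Q\in\D_j}b_Q\kappa_Q^L,\qquad Z_j=\sum_{i\le j}\delta^{(j-i)/4}A_i,$$
$$F_j=\sum_{i\le j}u_i,\qquad Y_j=\Big(\varepsilon^2+\sum_{i\le j}Z_i^2\Big)^{1/2},$$
and let $F_{-1}=0$, $Y_{-1}=\varepsilon$. Then $|u_j|\le A_j\le Z_j\le Y_j$. Consider the function
$$U(x,y)=x^my^{p-m},\qquad x\in{\bf R},\ y>0.$$
We claim that
\begin{equation}\label{step}
\int\big(U(F_j,Y_j)-U(F_{j-1},Y_{j-1})\big)d\mu\le C\int Y_j^{p-2}Z_j^2\,d\mu .
\end{equation}

Fix $j$ and put $X=1+|F_{j-1}|/Y_j$. As $m-p\ge2$, we have $(Y_j/Y_{j-1})^{m-p}-1\ge Z_j^2/Y_j^2$. Hence
\begin{equation}\label{gain}
U(F_{j-1},Y_j)-U(F_{j-1},Y_{j-1})\le-(X-1)^mY_j^{p-2}Z_j^2 .
\end{equation}
With $G=U_x(F_{j-1},Y_j)$, Taylor's formula in the first variable gives
\begin{equation}\label{taylor}
U(F_j,Y_j)-U(F_{j-1},Y_j)\le Gu_j+CX^{m-2}Y_j^{p-2}Z_j^2 .
\end{equation}

To treat the term $Gu_j$ we estimate the oscillation of $G$. Let $Q\in\D_j$, $z\in\Bc$ and $\kappa=\kappa_Q(z)$. Functions written without an argument are evaluated at $z$. For $i\le j$, \eqref{holder} gives
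$$|u_i-u_i(a_Q)|+|A_i-A_i(a_Q)|\preceq\kappa^{-L}\delta^{(j-i)/2}A_i,$$
and therefore $|Z_i-Z_i(a_Q)|\preceq\kappa^{-L}\delta^{(j-i)/4}Z_j$. Summing in $i$, and using the triangle inequality in $\ell^2$, we get
$$|F_{j-1}-F_{j-1}(a_Q)|+|Y_j-Y_j(a_Q)|\preceq\kappa^{-L}Z_j .$$
Moreover $Y_j(a_Q)\succeq\kappa^LY_j$ by \eqref{harnack}. So the points $(x,y)$ of the segment joining $(F_{j-1},Y_j)$ to $(F_{j-1}(a_Q),Y_j(a_Q))$ satisfy $|x|\preceq\kappa^{-L}XY_j$ and $y\succeq\kappa^LY_j$. At these points
$$|U_{xx}|+|U_{xy}|\preceq|x|^{m-2}y^{p-m}+|x|^{m-1}y^{p-m-1}\preceq\kappa^{-(2m-p)L}X^{m-1}Y_j^{p-2}.$$
Since $p>1$, it follows that
$$|G-G(a_Q)|\preceq\kappa^{-2mL}X^{m-1}Y_j^{p-2}Z_j .$$
Now we use that $h_Q$ has mean zero and that $M-2mL=L$:
$$\Big|\int Gu_j\,d\mu\Big|\le\sum_{Q\in\D_j}b_Q\int|G-G(a_Q)|\,\kappa_Q^M\,d\mu\preceq\int X^{m-1}Y_j^{p-2}Z_jA_j\,d\mu .$$
Combining this with \eqref{gain} and \eqref{taylor}, the left side of \eqref{step} is at most
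$$\int\big(CX^{m-1}-(X-1)^m\big)Y_j^{p-2}Z_j^2\,d\mu .$$
The polynomial $CX^{m-1}-(X-1)^m$ is bounded above for $X\ge1$, and \eqref{step} is proved.

Next, $Y_j^{p-2}Z_j^2=Y_j^{p-2}(Y_j^2-Y_{j-1}^2)\le2Y_J^{p-1}(Y_j-Y_{j-1})$. Adding the inequalities \eqref{step} we obtain $\int U(F_J,Y_J)d\mu\preceq\int Y_J^pd\mu$. Since $|x|^p\le y^p+U(x,y)$, this gives $\int|F_J|^pd\mu\preceq\int Y_J^pd\mu$. Finally, by Young's inequality for convolutions, the Cauchy-Schwarz inequality, and Lemma \ref{tails}(iii) with $P=\Sn$,
$$Y_J^2-\varepsilon^2\preceq\sum_jA_j^2\preceq\sum_Qb_Q^2\kappa_Q^L .$$
It remains to let $\varepsilon\to0$.\qed

\medskip
In the rest of the paper a {\it sequence} is a finitely supported family $b=(b_Q)_{Q\in\D}$ of nonnegative numbers. For $1\le q\le\infty$ we use the norms of Frazier and Jawerth \cite{FJ},
$$\|b\|_q=\Big\|\Big(\sum_Q(\ell_Q^{-s}b_Q)^q\chi_Q\Big)^{1/q}\Big\|_{L^p(w)},$$
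with a supremum if $q=\infty$. They decrease as $q$ increases, and $\|b\|_p^p=\sum_Qb_Q^p\omega_Q$.

\begin{proposition}\label{discrete}
Let $k\ge1$ be an integer and $N=n-s+k$. For every finite positive measure $\nu$ on $\Bc$,
$$\|C_s(\nu)\|_{H^{p'}(w')}\simeq\sup\sum_Qb_Q\Big|\int\varphi_Q^N\,d\nu\Big|,$$
where the supremum is over all selections and all sequences with $\|b\|_2\le1$.
\end{proposition}

\pf{Proposition \ref{discrete}}
Let $F=C_s(\nu)$ and $H=\prod_{i=0}^{k-1}\big(I+\frac{R}{n-s+i}\big)F$. Then $H(a)=\int(1-a\ov z)^{-N}d\nu(z)$, so that
\begin{equation}\label{values}
\Big|\int\varphi_Q^Nd\nu\Big|=(1-|a_Q|)^N|H(a_Q)| .
\end{equation}
For $c,c'>0$ the operator
$$(cI+R)(c'I+R)^{-1}f=f+(c-c')\int_0^1t^{c'-1}f_t\,dt$$
is bounded on $H^{p'}(w')$, and its inverse has the same form. Hence $H=(I+R)^k\widetilde F$ with $\|\widetilde F\|_{H^{p'}(w')}\simeq\|F\|_{H^{p'}(w')}$. By \eqref{area}, $\|F\|_{H^{p'}(w')}\simeq\|{\mathcal A}\|_{L^{p'}(w')}$, where
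$${\mathcal A}(\zeta)^2=\int_{\Gamma_\alpha(\zeta)}|H(a)|^2(1-|a|)^{2k-n-1}dv(a).$$

Put $x_Q=\ell_Q^k\sup_{\Delta_Q}|H|$. Consider the neighbourhoods of radius one, in the Bergman metric, of the sets $\Delta_Q$ with $\zeta\in Q$. They have bounded overlap, and they lie in $\Gamma_\alpha(\zeta)$ if $\alpha$ is large enough. So the submean value inequality gives $\sum x_Q^2\chi_Q\preceq{\mathcal A}^2$. On the other hand, $v(\Delta_Q)\preceq\ell_Q^{n+1}$, and $\Delta_Q$ meets $\Gamma_\alpha(\zeta)$ only if $\zeta\in B(\zeta_Q,C\ell_Q)$. Thus ${\mathcal A}^2\preceq\sum x_Q^2(\Mx\chi_Q)^2$. By the Fefferman-Stein inequality,
\begin{equation}\label{seqnorm}
\|F\|_{H^{p'}(w')}\simeq\Big\|\Big(\sum_Qx_Q^2\chi_Q\Big)^{1/2}\Big\|_{L^{p'}(w')} .
\end{equation}

By \eqref{values}, the supremum in the statement is equivalent to
$$\sup_{\|b\|_2\le1}\int_{\Sn}\sum_Q\ell_Q^{-s}b_Qx_Q\chi_Q\,d\sigma .$$
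By the Cauchy-Schwarz and H\"older inequalities, this is at most the right side of \eqref{seqnorm}. Conversely, that right side is the supremum of $\sum x_Q\int_Qg_Q\,d\sigma$ over the finite families of functions $g_Q\ge0$ in the unit ball of $L^p(w;\ell^2)$. Given such a family, we take $b_Q=\ell_Q^s\sigma(Q)^{-1}\int_Qg_Q\,d\sigma$. Then $\ell_Q^{-s}b_Q\chi_Q\preceq\Mx g_Q$, and so $\|b\|_2\preceq1$.\qed

\section{Testing conditions and Carleson measures}

We fix the following exponents: $L=4n$; an even integer $m\ge p+2$; $M=(2m+1)L$; and $N>M$ such that $N-n+s$ is an integer. Note that $M>np$. We assume, as we may, that $\mu\ne0$, and we put
$$c_Q=\int\varphi_Q^N\,d\mu .$$
We shall meet the box condition
\begin{equation}\label{Bx}\tag{B}
\mu(\wh Q)\preceq\omega_Q,\qquad Q\in\D .
\end{equation}
By Lemma \ref{tails}(ii) and \eqref{doubling}, it implies
\begin{equation}\label{boxtail}
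\mu_\gamma(Q)\preceq\omega_Q\qquad\text{for }\gamma>np .
\end{equation}

The following construction will be used three times. Let $(x_Q)$ be nonnegative numbers with $x_Q\ge x_P$ whenever $Q\subset P$. Let $\ov x_Q$ be the least element of $\{0\}\cup\{2^i;\,i\in{\bf Z}\}$ which is not smaller than $x_Q$. The {\it stopping cubes} of $x$ are $\Sn$ and the cubes at which $\ov x$ is strictly larger than at the parent. If $P$ is the smallest stopping cube containing $Q$, then $x_Q\le\ov x_Q=\ov x_P$. Along a chain of stopping cubes $\ov x$ grows geometrically. Hence, for $\gamma>0$ and any family ${\mathcal F}$ of stopping cubes,
\begin{equation}\label{lacunary}
\sum_{P\in{\mathcal F}}\ov x_P^{\,\gamma}\chi_P\simeq\sup_{P\in{\mathcal F}}x_P^\gamma\chi_P .
\end{equation}

Our first task is to decide when the square function of Theorem \ref{square} satisfies, for all sequences $b$,
\begin{equation}\label{S}\tag{S}
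\Big\|\Big(\sum_Qb_Q^2\kappa_Q^L\Big)^{1/2}\Big\|_{L^p(\mu)}\preceq\|b\|_q .
\end{equation}
Because $s>0$, the value of $q$ is irrelevant.

\begin{lemma}\label{anyq}
If \eqref{S} holds for one $q\in[1,\infty]$, it holds for all of them.
\end{lemma}

\pf{Lemma \ref{anyq}}
It is enough to pass from $q=1$ to $q=\infty$. Given $b$, let $x_Q=\max_{P\supset Q}\ell_P^{-s}b_P$. There are finitely many stopping cubes. Put $\tilde b_P=\ell_P^s\ov x_P$ if $P$ is one of them, and $\tilde b_P=0$ otherwise. Then $\|\tilde b\|_1\preceq\|b\|_\infty$ by \eqref{lacunary}, and Lemma \ref{tails}(iii) gives
$$\sum_Qb_Q^2\kappa_Q^L\le\sum_{P\text{ stopping}}\ov x_P^{\,2}\sum_{Q\subset P}\ell_Q^{2s}\kappa_Q^L\preceq\sum_P\tilde b_P^2\kappa_P^L .\qed$$

\begin{proposition}\label{packing}
(i) If $p\le2$, then \eqref{Bx} implies \eqref{S}.

(ii) If $p>2$, then \eqref{S} and \eqref{P} are equivalent. Both are also equivalent to the validity, for all sequences $y$, of
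\begin{equation}\label{hardy}
\int\Big(\sum_Qy_Q\chi_{\wh Q}\Big)^{p/2}d\mu\preceq\sum_Qy_Q^{p/2}\omega_Q .
\end{equation}

(iii) If $p>2$, $2s<n$ and $w\in A_{p/2}$, then \eqref{P} holds if and only if $K_{2s}$ is bounded from $L^{p/2}(w)$ to $L^{p/2}(\mu)$.
\end{proposition}

\pf{Proposition \ref{packing}}
If $p\le2$ and \eqref{Bx} holds, then by \eqref{boxtail}
$$\int\Big(\sum_Qb_Q^2\kappa_Q^L\Big)^{p/2}d\mu\le\sum_Qb_Q^p\,\mu_{2np}(Q)\preceq\|b\|_p^p .$$
This proves (i).

Let $p>2$, and let $\beta=p/(p-2)$ be the exponent conjugate to $p/2$. The dual form of \eqref{hardy} is
$$\sum_Q\omega_Q^{1-\beta}\Big(\int_{\wh Q}g\,d\mu\Big)^\beta\preceq\int g^\beta d\mu,\qquad g\ge0 .$$
The choice $g=\chi_{\wh P}$ gives \eqref{P}. Conversely, \eqref{P} implies this inequality by the dyadic Carleson imbedding theorem, which applies to any measure because two boxes $\wh Q$ are either nested or disjoint. Since $\kappa_Q\simeq1$ on $\wh Q$, \eqref{S} with $q=p$ implies \eqref{hardy}.

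Suppose now that \eqref{hardy} holds. By the properties of neighbours, it also holds with $Q^*$ in place of $\wh Q$. For $i\ge0$, let $y_P^{(i)}$ be the sum of the $y_Q$ over the cubes $Q\subset P$ with $\ell_Q=\delta^i\ell_P$. There are at most $C\delta^{-in}$ such cubes, so H\"older's inequality and \eqref{doubling} give
$$\Big(\sum_P(y_P^{(i)})^{p/2}\omega_P\Big)^{2/p}\preceq\delta^{-3ni}\Big(\sum_Qy_Q^{p/2}\omega_Q\Big)^{2/p}.$$
By Lemma \ref{tails}(ii),
$$\sum_Qy_Q\kappa_Q^L\preceq\sum_{i\ge0}\delta^{4ni}\sum_Py_P^{(i)}\chi_{P^*}.$$
Taking $y_Q=b_Q^2$ and using Minkowski's inequality in $L^{p/2}(\mu)$, we obtain \eqref{S} with $q=p$. This proves (ii).

For (iii), let $f\ge0$. Given $\zeta\ne z$, there is a cube $Q\ni\zeta$ with $\ell_Q\simeq|1-z\ov\zeta|$. Hence $K_{2s}(f)\preceq\sum_Qb_Q^2\kappa_Q^L$, where $b_Q^2=\ell_Q^{2s-n}\int_Qf\,d\sigma$. We have $\|b\|_\infty^2\preceq\|\Mx f\|_{L^{p/2}(w)}$, so \eqref{S} with $q=\infty$ and monotone convergence show that $K_{2s}$ is bounded. Conversely, \eqref{size} gives $K_{2s}(\chi_Q)\succeq\ell_Q^{2s}\kappa_Q^{n-2s}\ge\ell_Q^{2s}\kappa_Q^L$. Applying $K_{2s}$ to $\sum\ell_Q^{-2s}b_Q^2\chi_Q$ we get \eqref{S} with $q=2$.\qed

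\begin{proposition}\label{necessity}
For every sequence $b$ and all signs $\epsilon_Q=\pm1$,
\begin{equation}\label{synthesis}
\Big\|\sum_Q\epsilon_Qb_Q\varphi_Q^{n-s}\Big\|_{H^p_s(w)}\preceq\|b\|_1 .
\end{equation}
Every Carleson measure for $H_s^p(w)$ satisfies \eqref{S}.
\end{proposition}

\pf{Proposition \ref{necessity}}
The Poisson-Szeg\H o kernel ${\mathcal P}$ reproduces antiholomorphic functions. So the function in \eqref{synthesis} is $C_s(u)$, where
$$u=\sum_Q\epsilon_Qb_Q(1-|a_Q|)^{n-s}{\mathcal P}(a_Q,\cdot).$$
For $g\ge0$ we have ${\mathcal P}[g](a_Q)\preceq\inf_Q\Mx g$ (see \cite[Section 5.4]{Ru}). Hence
$$\int_{\Sn}|u|g\,d\sigma\preceq\int_{\Sn}\sum_Q\ell_Q^{-s}b_Q\chi_Q\,\Mx g\,d\sigma\preceq\|b\|_1\|g\|_{L^{p'}(w')}.$$
Thus $\|u\|_{L^p(w)}\preceq\|b\|_1$, and \eqref{synthesis} follows from \eqref{onto}. If $\mu$ is a Carleson measure, we apply \eqref{carleson} to these functions and average the $p$-th powers over the signs. Khintchine's inequality and $\kappa_Q^L\le\kappa_Q^{2(n-s)}$ give \eqref{S} with $q=1$.\qed

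\medskip
We next extract from the testing condition what is needed about the numbers $c_Q$.

\begin{lemma}\label{local}
If \eqref{T} holds, then so does \eqref{Bx}, and for all selections, cubes $S$ and sequences $b$,
\begin{equation}\label{localT}
\sum_{Q\subset S}b_Q|c_Q|\preceq\mu_N(S)^{1/p'}\|b\|_2 .
\end{equation}
\end{lemma}

\pf{Lemma \ref{local}}
By Proposition \ref{discrete}, every set $E=\wh B(\zeta,r)$ satisfies
\begin{equation}\label{testE}
\sum_Qb_Q\Big|\int_E\varphi_Q^Nd\mu\Big|\preceq\mu(E)^{1/p'}\|b\|_2
\end{equation}
for all selections. Given $S$, we take $\zeta=\zeta_S$ and $r=C\ell_S$, with $C$ so large that $S^*\subset E$.

Let $a=(1-2Nr)\zeta$ if $2Nr<1$, and $a=0$ otherwise. Let $P$ be the cube with $a\in\Delta_P$. Then $\zeta\in P$ and $\ell_P\simeq\ell_S$, so $\omega_P\simeq\omega_S$. For a selection with $a_P=a$ we have $|1/\varphi_P-1|\le1/(2N)$ on $E$, and so ${\rm Re}\,\varphi_P^N\succeq1$ on $E$. Apply \eqref{testE} to the sequence whose only nonzero term is $b_P=1$. We get $\mu(E)\preceq\mu(E)^{1/p'}\omega_P^{1/p}$, that is, $\mu(E)\preceq\omega_S$. This proves \eqref{Bx}.

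Now let the selection be arbitrary. Since $\kappa_S\simeq1$ on $E$, we have $\mu(E)\preceq\mu_N(S)$, and \eqref{testE} bounds the contribution of $E$ to \eqref{localT}. For $Q\subset S$, Lemma \ref{tails}(i) gives $\int_{\Bc\setminus E}\kappa_Q^Nd\mu\preceq(\ell_Q/\ell_S)^N\mu_N(S)$. So it suffices to show that \eqref{Bx} implies
\begin{equation}\label{far}
\sum_{Q\subset S}b_Q(\ell_Q/\ell_S)^N\mu_N(S)\preceq\mu_N(S)^{1/p'}\|b\|_2 .
\end{equation}
For each $j$, H\"older's inequality gives
$$\sum_{Q\in\D_j,\,Q\subset S}b_Q\ell_Q^{n-s}\preceq\|b\|_2W'(S)^{1/p'}\simeq\|b\|_2\,\ell_S^{n-s}\omega_S^{-1/p}.$$
As $N>n-s$, we can sum over the generations, and the left side of \eqref{far} is at most $C\|b\|_2\,\omega_S^{-1/p}\mu_N(S)$. Now \eqref{far} follows from \eqref{boxtail}.\qed

\medskip
The last ingredient is the estimate of the paraproduct. We use the averages
$$\langle g\rangle_Q=\frac1{\mu_M(Q)}\int g\,\kappa_Q^M\,d\mu .$$

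\begin{proposition}\label{paraproduct}
Assume \eqref{Bx} and \eqref{localT}. Then, for all sequences $b$ and all $g\ge0$ in $L^{p'}(\mu)$,
$$\sum_Qb_Q|c_Q|\langle g\rangle_Q\preceq\|b\|_2\|g\|_{L^{p'}(\mu)} .$$
\end{proposition}

\pf{Proposition \ref{paraproduct}}
We first construct stopping cubes for $g$, which we may assume is not zero. Let
$$[g]_Q=\frac1{\mu_N(Q)}\int_{\wh Q}g\,d\mu,\qquad y_Q=\max\{[g]_{P'};\ P'\sim P\text{ for some }P\supset Q\}.$$
Using Lemma \ref{tails}(ii) for the exponents $M$ and $N$, and the fact that $N>M$,
\begin{equation*}\begin{split}
\int g\,\kappa_Q^Md\mu&\preceq\sum_{P\supset Q}\Big(\frac{\ell_Q}{\ell_P}\Big)^M\int_{P^*}g\,d\mu\preceq y_Q\sum_{P\supset Q}\Big(\frac{\ell_Q}{\ell_P}\Big)^M\mu_N(P)\\
&\preceq y_Q\sum_{P_1\supset Q}\mu(P_1^*)\sum_{Q\subset P\subset P_1}\Big(\frac{\ell_Q}{\ell_P}\Big)^M\Big(\frac{\ell_P}{\ell_{P_1}}\Big)^N\\
&\preceq y_Q\sum_{P_1\supset Q}\Big(\frac{\ell_Q}{\ell_{P_1}}\Big)^M\mu(P_1^*)\simeq y_Q\,\mu_M(Q).
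\end{split}\end{equation*}
Let ${\mathcal G}$ be the family of stopping cubes of $y$, and $S(Q)$ the smallest one containing $Q$. We have just shown that $\langle g\rangle_Q\preceq\ov y_{S(Q)}$. We claim that
\begin{equation}\label{gstop}
\sum_{S\in{\mathcal G}}\ov y_S^{\,p'}\mu_N(S)\preceq\|g\|_{L^{p'}(\mu)}^{p'} .
\end{equation}

Indeed, let $S\in{\mathcal G}$ and $\ov y_S=2^{i+1}$. Then $y_S>2^i$, while $y_P\le2^i$ for the strict ancestors $P$ of $S$. So $S$ has a neighbour $S'$ with $[g]_{S'}>2^i$. This cube is maximal among all the cubes with $[g]_Q>2^i$, because each of its strict ancestors is a neighbour of a strict ancestor of $S$. Also
$$\mu_N(S)\simeq\mu_N(S')\le2^{-i}\int_{\wh{S'}}g\,d\mu .$$
Let $\Mx_\mu g(z)=\sup_{\wh Q\ni z}\mu(\wh Q)^{-1}\int_{\wh Q}g\,d\mu$, boxes of measure zero being omitted. This dyadic maximal operator is bounded on $L^{p'}(\mu)$. For fixed $i$, each $S'$ arises from a bounded number of cubes $S$. The boxes $\wh{S'}$ are disjoint, and they lie in $\{\Mx_\mu g>c2^i\}$ because $\mu(\wh{S'})\preceq\mu_N(S')$. Hence the left side of \eqref{gstop} is at most a constant times
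$$\sum_{i\in{\bf Z}}2^{i(p'-1)}\int_{\{\Mx_\mu g>c2^i\}}g\,d\mu\preceq\int g\,(\Mx_\mu g)^{p'-1}d\mu\preceq\|g\|^{p'}_{L^{p'}(\mu)} .$$

We now construct stopping cubes for $b$. Let $x_Q=\big(\sum_{P\supset Q}\ell_P^{-2s}b_P^2\big)^{1/2}$. Let ${\mathcal F}$ be the family of stopping cubes of $x$, and $P(Q)$ the smallest one containing $Q$. By the definition of $x$ and by \eqref{lacunary},
\begin{equation}\label{bstop}
\sum_{Q;\,P(Q)=P}\ell_Q^{-2s}b_Q^2\chi_Q\le\ov x_P^{\,2}\chi_P\quad(P\in{\mathcal F}),\qquad\sum_{P\in{\mathcal F}}\ov x_P^{\,p}W(P)\preceq\|b\|_2^p .
\end{equation}

It remains to bound $\sum_Qb_Q|c_Q|\,\ov y_{S(Q)}=\Sigma_1+\Sigma_2$. Here $\Sigma_1$ contains the cubes with $P(Q)\subset S(Q)$, and $\Sigma_2$ those for which $S(Q)$ is a strict descendant of $P(Q)$.

For $S\in{\mathcal G}$, let $b^S$ be the restriction of $b$ to the cubes of $\Sigma_1$ with $S(Q)=S$. For these cubes $Q\subset P(Q)\subset S$, so that $S(P(Q))=S$. By \eqref{bstop} and \eqref{lacunary},
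$$\|b^S\|_2^p\preceq\sum_{P\in{\mathcal F};\,S(P)=S}\ov x_P^{\,p}W(P),\qquad\text{and so}\qquad\sum_{S\in{\mathcal G}}\|b^S\|_2^p\preceq\|b\|_2^p .$$
Then \eqref{localT}, H\"older's inequality and \eqref{gstop} give
$$\Sigma_1\preceq\sum_{S\in{\mathcal G}}\ov y_S\,\mu_N(S)^{1/p'}\|b^S\|_2\preceq\|g\|_{L^{p'}(\mu)}\|b\|_2 .$$

If $Q$ occurs in $\Sigma_2$ and $S=S(Q)$, then $P(S)=P(Q)$, and so $b_Q\le\ov x_{P(S)}\ell_Q^s$. Using $|c_Q|\le\mu_N(Q)$, Lemma \ref{tails}(iii), H\"older's inequality and \eqref{gstop}, we get
\begin{equation*}\begin{split}
\Sigma_2&\le\sum_{S\in{\mathcal G}}\ov y_S\,\ov x_{P(S)}\sum_{Q\subset S}\ell_Q^s\mu_N(Q)\preceq\sum_{S\in{\mathcal G}}\ov y_S\,\ov x_{P(S)}\,\ell_S^s\,\mu_N(S)\\
&\preceq\|g\|_{L^{p'}(\mu)}\Big(\sum_{P\in{\mathcal F}}\ov x_P^{\,p}\sum_{S\subset P}\ell_S^{sp}\mu_N(S)\Big)^{1/p}.
\end{split}\end{equation*}
By Lemma \ref{tails}(iii) and \eqref{boxtail}, the inner sum is at most $C\ell_P^{sp}\mu_N(P)\preceq W(P)$. An application of \eqref{bstop} completes the proof.\qed

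\medskip
We are ready to prove Theorem A, which we restate with one more equivalent condition.

\begin{theorem}\label{main}
Let $1<p<\infty$, $0<s<n$, $w\in A_p$, and let $\mu$ be a finite positive Borel measure on $\Bc$. The following are equivalent.

(i) $\mu$ is a Carleson measure for $H_s^p(w)$.

(ii) $\mu$ satisfies \eqref{T} and, if $p>2$, also \eqref{P}.

(iii) $\mu$ satisfies \eqref{Bx}, satisfies \eqref{localT} uniformly in the selection and, if $p>2$, also satisfies \eqref{P}.

The best constants are related as in Theorem A.
\end{theorem}

\pf{Theorem \ref{main}}
For $u\in L^p(w)$, $g\in L^{p'}(\mu)$ and $0<r<1$, Fubini's theorem gives
$$\int C_s(u)(rz)\,\ov{g(z)}\,d\mu(z)=\int_{\Sn}u(\zeta)\,\ov{C_s(g\mu)(r\zeta)}\,d\sigma(\zeta).$$
By \eqref{onto} and the open mapping theorem, (i) holds if and only if $\|(C_s(u))_r\|_{L^p(\mu)}\preceq\|u\|_{L^p(w)}$ uniformly in $r$. So (i) is equivalent to
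\begin{equation}\label{dual}
\|C_s(g\mu)\|_{H^{p'}(w')}\preceq\|g\|_{L^{p'}(\mu)},
\end{equation}
and it is enough to have this for $g\ge0$.

Assume (i). The choice $g=\chi_{\wh B}$ in \eqref{dual} gives \eqref{T}. If $p>2$, Propositions \ref{necessity} and \ref{packing} give \eqref{P}. Thus (i) implies (ii). By Lemma \ref{local}, (ii) implies (iii).

Assume (iii). By Proposition \ref{packing} and Lemma \ref{anyq}, \eqref{S} holds with $q=2$. Fix a selection and define
$$h_Q=\varphi_Q^N-\frac{c_Q}{\mu_M(Q)}\,\kappa_Q^M .$$
Then $\int h_Qd\mu=0$. Since $|c_Q|\le\mu_N(Q)\le\mu_M(Q)$, we have $|h_Q|\le2\kappa_Q^M$, and Lemma \ref{smooth} shows that these functions satisfy the hypotheses of Theorem \ref{square}. For $g\ge0$,
$$\int\varphi_Q^Ng\,d\mu=\int h_Qg\,d\mu+c_Q\langle g\rangle_Q .$$
Let $b$ be a sequence. For suitable unimodular constants $\theta_Q$,
$$\sum_Qb_Q\Big|\int\varphi_Q^Ng\,d\mu\Big|\le\Big\|\sum_Q\theta_Qb_Qh_Q\Big\|_{L^p(\mu)}\|g\|_{L^{p'}(\mu)}+\sum_Qb_Q|c_Q|\langle g\rangle_Q .$$
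Both terms on the right are at most $C\|b\|_2\|g\|_{L^{p'}(\mu)}$: the first by Theorem \ref{square} and \eqref{S}, the second by Proposition \ref{paraproduct}. Proposition \ref{discrete}, applied to $\nu=g\mu$, now gives \eqref{dual}.

In each implication the constant obtained depends on $\mu$ only through the constants assumed. If $\mu$ is replaced by $t\mu$, then the norm of the imbedding, $C_1^{1/p'}$ and $C_2^{(p-2)/(2p)}$ are all multiplied by $t^{1/p}$. The equivalence of the best constants follows by normalizing $\mu$.\qed

\medskip
For measures invariant under the rotations $z\mapsto e^{i\theta}z$, the characterization involves only the masses of the boxes.

\begin{corollary}\label{invariant}
Let $\mu$ be invariant under $z\mapsto e^{i\theta}z$ for all real $\theta$. Then $\mu$ is a Carleson measure for $H^p_s(w)$ if and only if it satisfies \eqref{Bx}, when $p\le2$, or \eqref{P}, when $p>2$.
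\end{corollary}

\pf{Corollary \ref{invariant}}
The necessity is contained in Theorem \ref{main}. For the sufficiency, note first that the term $Q=P$ of \eqref{P} gives \eqref{Bx}. Averaging over rotations we find $c_Q=(1-|a_Q|)^N\mu(\Bc)$. Since $\kappa_S\succeq\ell_S$ on $\Bc$, it follows that $|c_Q|\preceq(\ell_Q/\ell_S)^N\mu_N(S)$. So \eqref{far} gives \eqref{localT}, and condition (iii) of the theorem holds.\qed

\medskip
Theorem \ref{main} also settles the problem for the Besov-Sobolev spaces $B_p^t(\B^n)$, $t\ge0$, in the notation of \cite{ARS}. They are defined by the condition
$$\int_{\B^n}|(I+R)^sf(z)|^p(1-|z|^2)^{(s+t)p-n-1}dv(z)<\infty,$$
where $s$ is any real number with $(s+t)p>n$. Different values of $s$ give equivalent norms (see \cite{ZZ}). The case $p=2$ is that of \cite{VW}, and the case $n=1$, $t=1/p$ is that of \cite{HZ}.

\begin{corollary}\label{besov}
Let $1<p<\infty$, $t\ge0$, and let $d\ge1$ be an integer with $n+d>tp$. A finite positive measure $\mu$ on $\B^n$ is a Carleson measure for $B_p^t(\B^n)$ if and only if
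$$\int_{\B^n}\Big|\int_E\frac{d\mu(y)}{(1-z\ov y)^{t+(n+d)/p'}}\Big|^{p'}(1-|z|^2)^{d-1}dv(z)\le C\mu(E)$$
for all sets $E=\{y\in\B^n;\,|1-y\ov a|<r\}$, $a\in\Bc$, $r>0$, and, in case $p>2$, \eqref{P} holds with $\omega_Q$ replaced by $\ell_Q^{tp}$.
\end{corollary}

\pf{Corollary \ref{besov}}
Let $s=(n+d)/p-t$, so that $0<s<n+d$ and $(s+t)p-n-1=d-1$. For $F$ holomorphic in $\B^{n+d}$ and $1<q<\infty$, integration in the last $d$ variables and subharmonicity give
\begin{equation}\label{slice}
c_{n,d}\int_{\B^n}|F(z,0)|^q(1-|z|^2)^{d-1}dv(z)\le\|F\|^q_{H^q(\B^{n+d})},
\end{equation}
with equality if $F$ depends only on $z$. Hence $\mu$ is a Carleson measure for $B_p^t(\B^n)$ if and only if, as a measure on $\B^n\times\{0\}$, it is a Carleson measure for the unweighted space $H_s^p(\B^{n+d})$. By the case of equality in \eqref{slice}, condition \eqref{T} for this space is the inequality in the statement.

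For the cubes of ${\bf S}^{n+d}$ we have $\omega_Q\simeq\ell_Q^{tp}$. The part in $\B^n\times\{0\}$ of a box of either dyadic system is covered by a bounded number of boxes of comparable size of the other system, and each box is used a bounded number of times. So \eqref{hardy}, with $\omega_Q=\ell_Q^{tp}$, holds for one system if and only if it holds for the other. By the duality argument in the proof of Proposition \ref{packing}, the same is true of \eqref{P}.\qed

\medskip
Our last result shows that both conditions are needed when $p>2$, already for $w\equiv1$ and for measures on the open ball.

\begin{proposition}\label{examples}
Let $p>2$, $n\ge2$ and $w\equiv1$.

(i) If $s=(n-1)/p$, there is a finite measure on $\B^n$ which satisfies \eqref{T} but not \eqref{P}.

(ii) If $s=n/p$, there is a finite measure on $\B^n$ which satisfies \eqref{P} but not \eqref{T}.
\end{proposition}

\pf{Proposition \ref{examples}}
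Let $\beta=p/(p-2)$, $e_1=(1,0,\dots,0)$ and $r_j=1-\delta^j$.

For (i), let $t_j=j^{-1/\beta}$ and $m_j=t_j-t_{j+1}$ for $j\ge1$. Let $\mu$ be the sum of the measures $m_j\,d\theta$ on the circles $\{r_je^{i\theta}e_1\}$. Here $\omega_Q\simeq\ell_Q$. At most $C\delta^{-j}$ boxes of generation $j$ have positive measure, and their total mass is $2\pi t_j$. By H\"older's inequality,
$$\sum_{Q\in\D_j}\mu(\wh Q)^\beta\omega_Q^{1-\beta}\succeq t_j^\beta=1/j .$$
So \eqref{P} fails for $P=\Sn$.

To verify \eqref{T}, write $n-s=1+\gamma$, where $\gamma=(n-1)/p'$. For an arc $J$ of the unit circle, let
$$F_J(\lambda)=\int_J\frac{d\theta}{(1-\lambda e^{-i\theta})^{1+\gamma}},\qquad|\lambda|<1 .$$
For the whole circle $F_J=2\pi$. For any other arc, let $\rho(\lambda)$ be the distance from $\lambda$ to the endpoints of $J$. If $\lambda/|\lambda|\notin J$, taking absolute values in the integral gives $|F_J(\lambda)|\preceq\rho(\lambda)^{-\gamma}$. If $\lambda/|\lambda|\in J$, the same bound follows from $F_J=2\pi-F_{J^c}$. Moreover $|F_J|\preceq|J|\rho^{-1-\gamma}$ where $\rho\ge2|J|$. Since $1-|\lambda|\le\rho(\lambda)$, the case of equality in \eqref{slice} gives
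$$\|F_J(z_1)\|_{H^{p'}(\B^n)}^{p'}\preceq\int_{|\lambda|<1}\min\Big\{1,\frac{|J|}{\rho(\lambda)}\Big\}^{p'}\frac{dv(\lambda)}{\rho(\lambda)}\preceq|J| .$$
A set $\wh B$ meets the $j$-th circle in the points for which $e^{i\theta}$ lies in some arc $J_j$, possibly empty. Then $C_s(\chi_{\wh B}\mu)(z)=\sum_jm_jF_{J_j}(r_jz_1)$. As $\sum m_j=1$,
$$\|C_s(\chi_{\wh B}\mu)\|_{H^{p'}}\preceq\sum_jm_j|J_j|^{1/p'}\le\Big(\sum_jm_j|J_j|\Big)^{1/p'}=\mu(\wh B)^{1/p'} .$$

For (ii), let $t_j=(j+1)^{1-p/2}$ for $j\ge0$, and let $\mu$ consist of the masses $t_j-t_{j+1}$ at the points $r_je_1$. Now $\omega_Q\simeq1$. If $Q_j$ is the cube of $\D_j$ which contains $e_1$, then $\mu(\wh{Q_j})=t_j$, and all the other boxes have measure zero. Since
$$\sum_{i\ge j}t_i^\beta=\sum_{i\ge j}(i+1)^{-p/2}\simeq t_j,$$
condition \eqref{P} holds. Select $a_{Q_i}=r_ie_1$, and let $f=\sum_{i\le j}\varphi_{Q_i}^{n-s}$. By \eqref{synthesis},
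$$\|f\|^p_{H^p_s}\preceq\int_{\Sn}\Big(\sum_{i\le j}\delta^{-is}\chi_{Q_i}\Big)^pd\sigma\preceq j+1 .$$
On the other hand, $\varphi_{Q_i}(r_le_1)\ge1/2$ for $l\ge i$, and so
$$\int|f|^pd\mu\succeq(j+1)^pt_j=(j+1)^{1+p/2}.$$
Thus $\mu$ is not a Carleson measure, and by Theorem \ref{main} it does not satisfy \eqref{T}.\qed

\end{document}
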